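\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\CB}{\mathcal B}
\newcommand{\CX}{\mathcal X}
\newcommand{\CL}{\mathcal L}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}
\newcommand{\oL}{{}^{\omega}\Lambda}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Total positivity and canonical bases of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split Kac--Moody group with symmetric Cartan matrix. A product of copies of $G/B^-$ and $G/B^+$ embeds in the projective space of a tensor product of lowest and highest weight modules. We prove that, for any number of factors and any regular weights, the totally nonnegative part of this product is exactly the set of points with nonnegative coordinates in the canonical basis. For one factor this is a theorem of Lusztig and of Bao--He. For $G/B^-\times G/B^+$ it proves a conjecture of He and Xie.

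The main new ingredient is a theorem on Weyl groups: every element has a reduced expression along which no coefficient of an inversion ever exceeds its initial height. As applications, we test total nonnegativity in $G$ on a single vector, and we extend the criterion to all symmetrizable types by folding.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Total positivity and canonical bases}
Let $G$ be a minimal Kac--Moody group, split over $\R$, with opposite Borel subgroups $B^\pm$ and totally nonnegative monoid $G_{\ge0}$. Except in \S\ref{sec:fold}, the Cartan matrix is assumed to be symmetric. This includes all simply-laced types. Put $\CB^\pm=G/B^\pm$, and write $B^\pm$ also for the base point of $\CB^\pm$.

The totally nonnegative flag variety $\CB^+_{\ge0}$ has two descriptions. Geometrically, it is the Hausdorff closure of $G_{\ge0}\cdot B^+$. Algebraically, embed $\CB^+$ in $\mathbb P(\Lambda_\lambda)$, where $\Lambda_\lambda$ is the simple module with regular dominant highest weight $\lambda$. Then $\CB^+_{\ge0}$ consists of the flags with nonnegative coordinates in the canonical basis. The agreement of the two descriptions is due to Lusztig \cite[Proposition 8.17]{Lu94} for reductive groups and to Bao and He \cite{BH21} for Kac--Moody groups. It is the basic link between total positivity and representation theory.

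\subsection{Motivations}
Both sides of this link have been extended to several flags. On the geometric side, Webster and Yakimov \cite{WY07} introduced the totally nonnegative double flag variety. Bao and He \cite{BH22} determined the cells and the topology for products of copies of $\CB^+$. He and Xie \cite{HX26} did so for $\CB^-\times\CB^+$. On the algebraic side, Lusztig \cite{Lu92} and Bao and Wang \cite{BW16} constructed canonical bases of tensor products, and Fang and He \cite{FH25,FH26} proved that the Chevalley generators act on them with nonnegative coefficients.

Fang and He proposed in \cite{FH25} that these two theories should match. He and Xie made this precise for $\CB^-\times\CB^+$ in \cite[Conjecture 1.6]{HX26}, and proved that totally nonnegative points have nonnegative coordinates. The open problem was the converse. We prove it for all products.

\subsection{Main result}
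For $m,n\ge0$, let $\CX^{m,n}=(\CB^-)^m\times(\CB^+)^n$, with the diagonal action of $G$.

\begin{definition}\label{def:tnn}
The \emph{totally nonnegative part} $\CX^{m,n}_{\ge0}$ is a point if $m=n=0$. Otherwise it is defined recursively by the Hausdorff closures
\[
\CX^{m,0}_{\ge0}=\overline{G_{\ge0}\cdot(\{B^-\}\times\CX^{m-1,0}_{\ge0})},\qquad
\CX^{m,n}_{\ge0}=\overline{G_{\ge0}\cdot(\CX^{m,n-1}_{\ge0}\times\{B^+\})}\quad(n>0).
\]
\end{definition}

Up to the order of the factors, $\CX^{1,1}_{\ge0}$ is the totally nonnegative double flag variety of \cite{HX26}, and $\CX^{0,n}_{\ge0}$ is the totally nonnegative twisted product of \cite{BH22}.

Let $\oL_\lambda$ be the simple module of lowest weight $-\lambda$. Denote the lowest and highest weight vectors by $\xi_{-\lambda}\in\oL_\lambda$ and $\eta_\lambda\in\Lambda_\lambda$. For regular dominant weights $\lambda_1,\dots,\lambda_m,\mu_1,\dots,\mu_n$, set
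\begin{equation}\label{eq:V}
V=\oL_{\lambda_1}\otimes\cdots\otimes\oL_{\lambda_m}\otimes\Lambda_{\mu_1}\otimes\cdots\otimes\Lambda_{\mu_n}.
\end{equation}
The maps $gB^-\mapsto[g\xi_{-\lambda_j}]$ and $gB^+\mapsto[g\eta_{\mu_j}]$ embed $\CX^{m,n}$ in $\mathbb P(V)$. We write $z\ge0$ if the vector $z\in V$ has nonnegative coordinates in the canonical basis. Let $\mathbb P(V)_{\ge0}$ be the set of lines spanned by such vectors.

\begin{theorem}\label{thm:main}
For all $m,n$ and all regular dominant weights,
\[
\CX^{m,n}_{\ge0}=\CX^{m,n}\cap\mathbb P(V)_{\ge0}.
\]
Moreover, if $m+n\ge2$, a tuple of flags is totally nonnegative if and only if every pair of consecutive entries is totally nonnegative.
\end{theorem}

The case $m=n=1$ is the conjecture of He and Xie. No largeness assumption is made on the weights. In particular, the inequalities for the smallest choice, where every weight is the sum $\rho$ of the fundamental weights, imply the inequalities for all other regular weights.

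In \S\ref{sec:app} we deduce that an element $g\in G$ is totally nonnegative, up to the torus, as soon as the one vector $g(\xi_{-\rho}\otimes\eta_\rho)$ is nonnegative. We also extend the theorem to symmetrizable types, and show by an example that regularity of the weights cannot be dropped. The twisted flag varieties of \cite{HX26} are not treated here.

\subsection{Difficulty and strategy}
The proof for one flag in \cite{BH21} joins the flag to $B^+$ by a minimal gallery. It then reads off the chamber minors \cite{BZ97,MR04} of the intermediate flags from extremal coordinates. For a pair of flags, we must compare the first flag with each intermediate flag on a gallery leading to the second. The functions that do this are rational in the second flag. Their poles can be of too high an order for them to come from linear forms on a fixed tensor product. This already happens in type $D_4$, and in infinite type infinitely many galleries must be handled with the same weights.

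We overcome this by choosing the gallery. For $w$ in the Weyl group $W$, let $N(w)$ be the set of positive roots made negative by $w$.

\begin{definition}\label{def:bounded}
A reduced expression $w=s_{i_1}\cdots s_{i_l}$ is \emph{bounded} if, for every suffix $y=s_{i_{k+1}}\cdots s_{i_l}$ and every $\beta\in N(w)$, the coefficient of each simple root in $y\beta$ is at most $\hgt\beta$.
\end{definition}

\begin{theorem}\label{thm:bounded}
Every element of $W$ has a bounded reduced expression.
\end{theorem}

We prove this in \S\ref{sec:bounded}. In \S\ref{sec:pairs} we show that a bounded expression gives linear maps between tensor products that respect canonical bases. These maps transfer nonnegativity from the end of the gallery to every intermediate flag. We then remove the gallery one step at a time, and a submodule spanned by canonical basis elements shows that no step destroys nonnegativity. In \S\ref{sec:products} we pass from pairs to arbitrary tuples.

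The maps in \S\ref{sec:contract} generalize the reduction maps used in \cite{BH21}, where the highest weight stays fixed. The argument in \S\ref{sec:sub} is Kashiwara's \cite{Ka05}. The proof of Theorem \ref{thm:main} does not use the cell decompositions of \cite{BH22,HX26}.

\section{Preliminary}

\subsection{Kac--Moody groups and roots}
We fix a pinning $(T,B^+,B^-,x_i,y_i;i\in I)$ of $G$, with Chevalley generators $e_i,f_i$ and unipotent subgroups $U^\pm$. The flag varieties and the modules with their bases do not depend on the root datum. So we may assume that the simple roots $\alpha_i$ are linearly independent and that the weight lattice $X$ contains fundamental weights $\omega_i$. Put $\rho=\sum_i\omega_i$.

For $\zeta\in X$, write $(\zeta,\alpha_i)=\langle\zeta,\alpha_i^\vee\rangle$ and extend linearly in the second variable. This pairing is $W$-invariant, and it is symmetric on the root lattice. The coefficient of $\alpha_i$ in $\beta$ is $(\omega_i,\beta)$, and $\hgt\beta=(\rho,\beta)$. Let $\Phi^+$ be the set of positive real roots. We use the following facts \cite[Propositions 5.1 and 5.2]{Kac90}.
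\begin{enumerate}
\item[(R1)] If $\beta\ne\gamma$ are real roots and $(\beta,\gamma)>0$, then $\beta-\gamma$ is a root. It is real if $(\beta,\gamma)=1$ and imaginary otherwise.
\item[(R2)] The set of positive imaginary roots is $W$-stable.
\end{enumerate}
Applying these to $\beta$ and $-\gamma$ gives:
\begin{enumerate}
\item[(R3)] If $\beta,\gamma\in N(w)$, then $(\beta,\gamma)\ge-1$. If equality holds, then $\beta+\gamma\in N(w)$.
\end{enumerate}

\subsection{Totally nonnegative flag varieties}
The monoids $U^+_{\ge0}$ and $U^-_{\ge0}$ are generated by the $x_i(a)$, respectively the $y_i(a)$, with $a>0$. If $T_{>0}$ is the identity component of $T(\R)$, then $G_{\ge0}=U^-_{\ge0}T_{>0}U^+_{\ge0}$. Each $h\in U^-_{\ge0}$ determines an element $w\in W$. For \emph{every} reduced expression $w=s_{i_1}\cdots s_{i_l}$, we can write $h=y_{i_1}(a_1)\cdots y_{i_l}(a_l)$ with all $a_k>0$.

The next theorem is due to \cite{Lu94,Ri99,MR04} in finite type and to \cite{BH21,BH24} in general.

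\begin{theorem}\label{thm:one}
\begin{enumerate}
\item For regular dominant $\lambda$, we have $\CB^+_{\ge0}=\CB^+\cap\mathbb P(\Lambda_\lambda)_{\ge0}$.
\item For $h\in U^-$, we have $hB^+\in\CB^+_{\ge0}$ if and only if $h\in U^-_{\ge0}$.
\item Let $\mathcal R\subseteq\CB^+$ be a nonempty intersection of a $B^+$-orbit and a $B^-$-orbit. Then $\mathcal R\cap\CB^+_{\ge0}$ is a connected component of $\mathcal R(\R)$.
\end{enumerate}
\end{theorem}

The Chevalley involution $x_i(a)\leftrightarrow y_i(a)$ gives the corresponding statements for $\CB^-$.

\subsection{Canonical bases of tensor products}\label{sec:cb}
Let $\bU$ be the quantum group with parameter $v$, in the conventions of \cite{Lu93}. We use the same letter for a module and its specialization at $v=1$. Inequalities always refer to the specialization. A subspace is \emph{based} if it is spanned by canonical basis elements.

Let $V$ be as in \eqref{eq:V}, with arbitrary dominant weights, and split it at any place as $V=M\otimes M'$. The quasi-$R$-matrix has the form $\Theta=1+\sum_{\nu>0}\Theta_\nu$ with $\Theta_\nu\in\bU^-_{-\nu}\otimes\bU^+_\nu$. Put $\Psi(z\otimes z')=\Theta(\bar z\otimes\bar z')$. By \cite[Chapters 24 and 27]{Lu93} and \cite{BW16}, the canonical basis $\bB(V)$ consists of the unique $\Psi$-invariant elements
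\begin{equation}\label{eq:diamond}
b\diamond b'\in b\otimes b'+v^{-1}\mathbb Z[v^{-1}][\bB(M)\otimes\bB(M')].
\end{equation}
The correction terms $b_1\otimes b_1'$ satisfy $\wt b_1<\wt b$ and $\wt b_1'>\wt b'$. In particular, $b\diamond\eta_\mu=b\otimes\eta_\mu$ and $\xi_{-\lambda}\diamond b'=\xi_{-\lambda}\otimes b'$. On the crystal of $V$, the operator $\tilde f_j$ acts on the first factor of $b\otimes b'$ if $\varepsilon_j(b)\ge\varphi_j(b')$, and on the second factor otherwise.

The Chevalley involution, combined with reversing the order of the factors, fixes $\Theta$ and so preserves canonical bases. We call it the \emph{mirror symmetry}.

\begin{theorem}[{\cite{FH25}, \cite[Corollary 0.3(3)]{FH26}}]\label{thm:FH}
The generators $e_i$ and $f_i$ act on $\bB(V)$ with nonnegative coefficients. Hence $G_{\ge0}$ preserves the cone of nonnegative vectors.
\end{theorem}

The set $\CX^{m,n}\cap\mathbb P(V)_{\ge0}$ is therefore closed and $G_{\ge0}$-stable. Appending $\eta_\mu$ on the right or $\xi_{-\lambda}$ on the left preserves nonnegativity. As in \cite[\S5.7]{HX26}, it follows that
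\begin{equation}\label{eq:easy}
\CX^{m,n}_{\ge0}\subseteq\mathbb P(V)_{\ge0}.
\end{equation}

\begin{lemma}\label{lem:factors}
If $[z\otimes z']\in\mathbb P(M\otimes M')_{\ge0}$, then $[z]\in\mathbb P(M)_{\ge0}$ and $[z']\in\mathbb P(M')_{\ge0}$.
\end{lemma}

\begin{proof}
Write $z=\sum c_bb$ and $z'=\sum c'_{b'}b'$. Suppose that $b$ has maximal weight in the support of $z$, or that $b'$ has minimal weight in the support of $z'$. By triangularity, the coefficient of $b\diamond b'$ in $z\otimes z'$ is then $c_bc'_{b'}$. Both assertions follow.
\end{proof}

\subsection{Demazure modules}
Let $M$ be $\Lambda_\lambda$ or $\oL_\lambda$. For an extremal weight $\nu$ of $M$, let $z_\nu\in\bB(M)$ be the vector of weight $\nu$, and put $D_\nu=\bU^+z_\nu$. If $(\nu,\alpha_j)\le0$, then $D_\nu$ is $f_j$-stable. If $(\nu,\alpha_j)\ge0$, then $D_\nu\subseteq D_{s_j\nu}$.

We need three results of Kashiwara \cite{Ka93,Ka94}, which are collected in \cite[\S\S2.6 and 2.8]{Ka05}.
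\begin{enumerate}
\item[(K1)] The map $b\mapsto bz_\nu$ sends the canonical basis of $\bU^+$ to $\bB(M)\cup\{0\}$, and its nonzero values are distinct. In particular, $D_\nu$ is based.
\item[(K2)] If $b\in\bB(D_\nu)$ and $\varepsilon_j(b)>0$, then $\tilde f_jb\in\bB(D_\nu)\cup\{0\}$.
\item[(K3)] Let $E$ be a based $\bU^+$-submodule of an integrable module with a global basis. Then $\bU E$ is based, and its crystal consists of the nonzero elements $\tilde f_{j_1}\cdots\tilde f_{j_r}b$ with $b\in\bB(E)$ and $r\ge0$.
\end{enumerate}

\section{Bounded Reduced Expressions}\label{sec:bounded}

This section proves Theorem \ref{thm:bounded}. Fix $w\ne1$ and write $N=N(w)$. We split off a suffix of $w$ that is a reflection and does not increase the height of any inversion. We then choose a reduced expression of this reflection by following a straight line.

\begin{example}
In type $D_4$ with central node $2$, the expression $(s_2s_1s_3s_4)^3$ of the longest element is not bounded. Its suffix $s_2s_1s_3s_4$ sends $\alpha_2$ to $\alpha_1+2\alpha_2+\alpha_3+\alpha_4$.
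\end{example}

\subsection{The choice of a reflection}
Consider the roots $\theta\in N$ such that
\begin{equation}\label{eq:acute}
(\theta,\beta)\ge0\quad\text{for all }\beta\in N.
\end{equation}
By (R3), any root of maximal height in $N$ has this property. From now on, let $\theta$ be a root of \emph{minimal} height in $N$ satisfying \eqref{eq:acute}. Every $\gamma\in N$ with $\hgt\gamma<\hgt\theta$ then has a \emph{partner}: a root $\beta\in N$ with $(\gamma,\beta)=-1$ and $\gamma+\beta\in N$.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item We have $(\theta,\gamma)=1$ for all $\gamma\in N(s_\theta)\setminus\{\theta\}$.
\item We have $N(s_\theta)\subseteq N$.
\end{enumerate}
\end{lemma}

Part (1) says that $\theta$ is a quantum root; see \cite{HP24} for this notion.

\begin{proof}
We first show that

(a) if $\gamma\in\Phi^+\setminus\{\theta\}$ and $(\theta,\gamma)\ge2$, then $\gamma-\theta$ is a positive imaginary root.

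If $\gamma$ is a counterexample, then $\theta-\gamma$ is a positive imaginary root by (R1). Choose a counterexample of maximal height. By (R2), $w\gamma=w\theta-w(\theta-\gamma)<0$, so $\gamma\in N$. Let $\beta$ be a partner of $\gamma$. Then $(\theta,\gamma+\beta)\ge2$. By maximality, $\gamma+\beta-\theta$ is zero or a positive imaginary root. Hence $w\beta=w(\gamma+\beta-\theta)+w(\theta-\gamma)>0$, a contradiction. This proves (a).

Let $\gamma\in N(s_\theta)\setminus\{\theta\}$ and $c=(\theta,\gamma)$. The root $\gamma'=-s_\theta\gamma=c\theta-\gamma$ is positive, so $c\ge1$. Also $\gamma'\ne\theta$ and $(\theta,\gamma')=c$. If $c\ge2$, then by (a),
\[
(c-2)\theta=(\gamma-\theta)+(\gamma'-\theta)
\]
is a sum of two positive imaginary roots. Applying $w$ contradicts (R2). This proves (1).

For (2), suppose that $N(s_\theta)\setminus N$ is nonempty, and choose $\gamma$ in it of minimal height. By (1), $\gamma'=\theta-\gamma$ is a positive real root, and $w\gamma'=w\theta-w\gamma<0$. Let $\beta$ be a partner of $\gamma'$, and set
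\[
\delta=\theta-(\gamma'+\beta)=\gamma-\beta.
\]
Then $w\delta>0$ and $(\theta,\gamma'+\beta)=1+(\theta,\beta)$. If $(\theta,\beta)>0$, then $-\delta$ is a positive imaginary root by (a), which contradicts $w\delta>0$. So $(\theta,\beta)=0$, and $\delta$ is a real root with $(\theta,\delta)=1$.

If $\delta<0$, then $-\delta\in N$ violates \eqref{eq:acute}. If $\delta>0$, then $s_\theta\delta=-(\gamma'+\beta)<0$. In this case $\delta\in N(s_\theta)\setminus N$ has smaller height than $\gamma$, again a contradiction.
\end{proof}

\subsection{The choice of a gallery}
Call $\zeta\in X$ \emph{admissible} if $(\zeta,\beta)\le\hgt\beta$ for all $\beta\in N$.

\begin{lemma}\label{lem:gallery}
The reflection $s_\theta$ has a reduced expression such that $y^{-1}\omega_j$ is admissible for every suffix $y$ and every $j\in I$.
\end{lemma}

\begin{proof}
Let $C\subseteq X\otimes\R$ be the open dominant chamber. We call the roots $y^{-1}\alpha_j$ the \emph{walls} of the chamber $y^{-1}C$, and the weights $y^{-1}\omega_j$ its \emph{vertices}. Vertices and walls are dual to each other. A reduced expression of $s_\theta$ is the same as a minimal gallery from $C$ to $s_\theta C$; the chambers are the $y^{-1}C$ for the suffixes $y$. Crossing a wall $\gamma$ replaces the dual vertex $\varpi$ by $\varpi-\gamma$ and keeps the other vertices. The vertices of $C$ are admissible, so we only need to consider newly created vertices.

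Let $d=\hgt\theta$. Consider the segment
\[
\zeta_t=\rho-t\theta,\qquad 0\le t\le d,
\]
from $\rho$ to $s_\theta\rho$. By \eqref{eq:acute},
\begin{equation}\label{eq:line}
(\zeta_t,\beta)\le\hgt\beta\quad\text{for all }\beta\in N.
\end{equation}
The segment meets exactly the hyperplanes of the roots in $N(s_\theta)$. It crosses $\theta$ at time $d/2$. By Lemma \ref{lem:theta}(1), it crosses every other such root $\gamma$ at the integer time $\hgt\gamma$. A small generic perturbation of the segment gives a minimal gallery that crosses the roots in order of time. We use this gallery.

Let $\gamma,\gamma'\in N(s_\theta)\setminus\{\theta\}$ be distinct roots of the same height. By (R1), $(\gamma,\gamma')\le0$. If $(\gamma,\gamma')<0$, then $\gamma+\gamma'\in N(s_\theta)$ has pairing $2$ with $\theta$, so $\gamma+\gamma'=\theta$. Thus the roots crossed at any time $t\ne d/2$ are pairwise orthogonal.

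At time $d/2$ we cross either $\theta$ alone, or three roots $\gamma,\theta,\theta-\gamma$ in this order. Indeed, a fourth root of height $d/2$ in $N(s_\theta)$ would pair positively with $\gamma$ or with $\theta-\gamma$. These three crossings correspond to a factor $s_js_{j'}s_j$, so the vertices created by the last two of them are still present just after time $d/2$.

Now consider the vertex created by crossing a root $\gamma$ at time $t$.

\smallskip
\noindent\emph{Case 1: $\gamma=\theta$, or $\gamma$ is crossed after $\theta$.} Put $s=\lfloor t\rfloor+1\le d$. Nothing is crossed in the interval $(t,s)$. Let $C'$ be the chamber containing this part of the segment. By the description above, the new vertex $\varpi$ is a vertex of $C'$, and its dual wall $\delta$ vanishes at $\zeta_t$. Hence $(\zeta_s,\delta)$ is a positive integer.

Let $\beta\in N$. If $\beta$ is negative on $C'$, then $(\varpi,\beta)\le0$. Otherwise $\beta$ is a nonnegative combination of the walls of $C'$, in which $\delta$ has coefficient $(\varpi,\beta)$. Since $\zeta_s\in\overline{C'}$, we obtain $(\varpi,\beta)\le(\zeta_s,\beta)\le\hgt\beta$.

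\smallskip
\noindent\emph{Case 2: $\gamma$ is crossed before $\theta$.} Here $t=\hgt\gamma\le d/2$. Put $s=t-1$. Nothing is crossed in $(s,t)$. Let $C'$ be the chamber containing this part of the segment. The roots crossed before $\gamma$ at time $t$ are orthogonal to $\gamma$. So $\gamma$ is a wall of $C'$. If $\varpi$ is its dual vertex, the new vertex is $\varpi-\gamma$.

Let $\beta\in N$. If $\beta$ is negative on $C'$, it is negative on all later chambers, and $(\varpi-\gamma,\beta)\le0$. Otherwise write $\beta=c\gamma+\sum c_\delta\delta$, where $c\ge0$, the $\delta$ are other walls of $C'$, and the $c_\delta$ are positive integers. We have $(\zeta_s,\gamma)=1$ and $\gamma\in N$. So \eqref{eq:line} and (R3) give
\[
\hgt\beta\ge c+\sum c_\delta(\zeta_s,\delta),\qquad (\varpi-\gamma,\beta)=c-(\gamma,\beta)\le c+1.
\]
The numbers $(\zeta_s,\delta)$ are nonnegative integers, so we are done unless they all vanish.

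In that case each $-\delta$ is a root crossed at time $s<d/2$. Hence $(\theta,\delta)=-1$ and $\hgt(\gamma+\delta)=1$. No imaginary root has height one, so $(\gamma,\delta)\ge-1$ by (R1). By \eqref{eq:acute}, $c-\sum c_\delta=(\theta,\beta)\ge0$. Therefore $(\gamma,\beta)\ge2c-\sum c_\delta\ge0$, and $(\varpi-\gamma,\beta)\le c\le\hgt\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bounded}}
We use induction on $\ell(w)$. By Lemma \ref{lem:theta}(2), $w=w's_\theta$ with $\ell(w)=\ell(w')+\ell(s_\theta)$. Concatenate a bounded expression of $w'$ with the expression of $s_\theta$ from Lemma \ref{lem:gallery}. That lemma gives the required inequalities for the suffixes of $s_\theta$.

Any other suffix has the form $y's_\theta$, with $y'$ a suffix of $w'$. Let $\beta\in N$. If $\beta\in N(s_\theta)$, then $y's_\theta\beta<0$ and there is nothing to prove. Otherwise $s_\theta\beta\in N(w')$, and
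\[
(\omega_j,y's_\theta\beta)\le\hgt(s_\theta\beta)=\hgt\beta-(\theta,\beta)\hgt\theta\le\hgt\beta.\qed
\]

\section{Pairs of Flags}\label{sec:pairs}

\subsection{Main result of this section}
Let $\lambda$ and $\mu$ be regular dominant weights. Throughout this section, $(M,\CB)$ is either $(\Lambda_\lambda,\CB^+)$ or $(\oL_\lambda,\CB^-)$.

\begin{theorem}\label{thm:pair}
Let $q\in\CB$ correspond to the line $[z]\in\mathbb P(M)$, and let $h\in U^-$. If $[z\otimes h\eta_\mu]\in\mathbb P(M\otimes\Lambda_\mu)_{\ge0}$, then $h\in U^-_{\ge0}$ and $h^{-1}q\in\CB_{\ge0}$.
\end{theorem}

\subsection{Contraction of Demazure modules}\label{sec:contract}

\begin{proposition}\label{prop:contract}
Let $w=s_{i_1}\cdots s_{i_l}$ be a bounded reduced expression. Let $a_1,\dots,a_l>0$, and put $h_k=y_{i_1}(a_1)\cdots y_{i_k}(a_k)$. If $z\in M$ and $z\otimes h_l\eta_\mu\ge0$, then
\[
z\otimes h_k\eta_{\omega_j}\ge0\quad\text{in }M\otimes\Lambda_{\omega_j}
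\]
for all $k\le l$ and $j\in I$.
\end{proposition}

\begin{proof}
Put $w_k=s_{i_1}\cdots s_{i_k}$. For dominant $\kappa$, write $\eta_{w_k\kappa}$ for the extremal canonical basis element of $\Lambda_\kappa$. We first construct a $U^+$-equivariant linear map $\pi:D_{w\mu}\to D_{w_k\omega_j}$ with
\begin{equation}\label{eq:pi}
\pi(\eta_{w\mu})=\eta_{w_k\omega_j},\qquad \pi(h_l\eta_\mu)\in\R_{>0}\,h_k\eta_{\omega_j}.
\end{equation}

Let $Z=P_{i_1}\times^{B^+}\cdots\times^{B^+}P_{i_l}/B^+$ be the Bott--Samelson variety, where $P_i\supset B^+$ is the minimal parabolic subgroup of type $i$. Let $Z_r$ be the divisor $\{g_r\in B^+\}$. For dominant $\kappa$, let $\CL_{k,\kappa}$ be the pullback of $\mathcal O(1)$ under
\[
Z\to\mathbb P(D_{w_k\kappa}),\qquad[g_1,\dots,g_l]\mapsto[g_1\cdots g_k\eta_\kappa].
\]
We obtain a $B^+$-equivariant map $D_{w_k\kappa}^*\to H^0(Z,\CL_{k,\kappa})$. For $k=l$ it is an isomorphism, by the theorem of Kumar and Mathieu \cite[\S8.1]{Ku02}.

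The coefficient of $\eta_{w_k\kappa}$ is a $U^+$-invariant section $\sigma_{k,\kappa}$ of $\CL_{k,\kappa}$, with no zeros outside $\bigcup_rZ_r$. Consider the chart $(t_r)\mapsto[y_{i_1}(t_1),\dots,y_{i_l}(t_l)]$, in which $Z_r=\{t_r=0\}$. There,
\[
\sigma_{k,\kappa}=\prod_{r\le k}t_r^{(\kappa,\,y\beta_r)},\qquad y=s_{i_{k+1}}\cdots s_{i_l},\quad\beta_r=s_{i_l}\cdots s_{i_{r+1}}\alpha_{i_r}\in N(w).
\]
Since the expression is bounded and $\mu$ is regular,
\[
(\omega_j,y\beta_r)\le\hgt\beta_r\le(\mu,\beta_r).
\]
Hence $\tau=\sigma_{l,\mu}/\sigma_{k,\omega_j}$ is a regular $U^+$-invariant section of $\CL_{l,\mu}\otimes\CL_{k,\omega_j}^{-1}$. Multiplication by $\tau$ gives a map $D^*_{w_k\omega_j}\to D^*_{w\mu}$. Its transpose $\pi$ satisfies
\[
\pi(g_1\cdots g_l\eta_\mu)=\tau(g_1,\dots,g_l)\,g_1\cdots g_k\eta_{\omega_j}.
\]
Taking $g_r=\dot s_{i_r}$, and then $g_r=y_{i_r}(a_r)$, proves \eqref{eq:pi}.

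Next we compare canonical bases. For $b$ in the canonical basis of $\bU^+$, we have $\pi(b\eta_{w\mu})=b\eta_{w_k\omega_j}$ at $v=1$. By (K1), the annihilators in $\bU^+$ of both extremal vectors are based, and they can be read off at $v=1$. So the same formula defines a $\bU^+$-linear map $\pi$ for generic $v$. It sends canonical basis elements to canonical basis elements or zero, and thus commutes with the bar involutions.

The operator $\Theta$ acts on the second factor only through $\bU^+$. Therefore $M\otimes D_{w\mu}$ is $\Psi$-stable. By the triangular construction of the canonical basis, it is spanned by the $b\diamond b'$ with $b'\in\bB(D_{w\mu})$. For the same reason, $1\otimes\pi$ commutes with $\Psi$, although $\pi$ shifts weights. The characterization \eqref{eq:diamond} now gives
\[
(1\otimes\pi)(b\diamond b')=\begin{cases}b\diamond\pi(b')&\text{if }\pi(b')\ne0,\\0&\text{if }\pi(b')=0.\end{cases}
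\]
So $1\otimes\pi$ preserves nonnegativity, and the proposition follows from \eqref{eq:pi}.
\end{proof}

\subsection{A based submodule}\label{sec:sub}
The next lemma is a consequence of \cite[Proposition 3.1]{Ka05}. That result is stated in affine type, so we repeat its short proof in our setting.

\begin{lemma}\label{lem:sub}
Let $\nu$ be an extremal weight of $M$ with $(\nu,\alpha_i)>0$, and put $\eta=\eta_{\omega_i}$. Let $z\in D_\nu$ have nonzero coefficient of $z_\nu$. Then there is a based $G$-submodule $K\subseteq M\otimes\Lambda_{\omega_i}$ such that $z\otimes\eta\in K$ and $f_iz\otimes\eta\notin K$.
\end{lemma}

\begin{proof}
Let $J=I\setminus\{i\}$, let $W_J$ be the corresponding parabolic subgroup, and put $E=\sum_{\nu'\in W_J\nu}D_{\nu'}$. This is a based $\bU^+$-submodule of $M$. It is stable under $f_j$ for $j\in J$, so its crystal is stable under these $\tilde f_j$. The subspace $E\otimes\eta$ is also a based $\bU^+$-submodule. By (K3), $K=\bU(E\otimes\eta)$ is based.

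Suppose that $b\otimes\eta\in\bB(K)$. By (K3), it is obtained from $\bB(E)\otimes\eta$ by a sequence of operators $\tilde f_j$. All of them must act on the first factor, since the second factor is still $\eta$. The operator $\tilde f_i$ acts on the first factor of $b_1\otimes\eta$ only if $\varepsilon_i(b_1)\ge1$. So by (K2) we never leave $\bB(E)$. Hence
\[
K\cap(M\otimes\eta)=E\otimes\eta.
\]
All weights of $E$ lie in $\nu+\mathbb N\alpha_i+\sum_{j\in J}\mathbb Z\alpha_j$. But $f_iz$ has a nonzero component of weight $\nu-\alpha_i$, because $f_iz_\nu\ne0$. Thus $f_iz\notin E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pair}}
By Lemma \ref{lem:factors} and Theorem \ref{thm:one}, $h\in U^-_{\ge0}$. We may scale $z$ so that $z\ge0$ and $z\otimes h\eta_\mu\ge0$. By Theorem \ref{thm:bounded}, we can write $h=y_{i_1}(a_1)\cdots y_{i_l}(a_l)$ with all $a_k>0$ and $s_{i_1}\cdots s_{i_l}$ bounded. Define $h_k$ as in Proposition \ref{prop:contract}. We show by induction on $k$ that $h_k^{-1}z\ge0$. For $k=l$ this gives the theorem, by Theorem \ref{thm:one}(1).

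Suppose that $h_{k-1}^{-1}z$ is nonnegative and $h_k^{-1}z$ is not. Put $i=i_k$. Let $t$ be the largest number in $[0,a_k]$ such that $y_i(-t)h_{k-1}^{-1}z\ge0$. Set
\[
g=h_{k-1}y_i(t)\in G_{\ge0},\qquad z^*=g^{-1}z\ge0,\qquad s=a_k-t>0.
\]
Then $y_i(-\epsilon)z^*$ is not nonnegative for any small $\epsilon>0$.

The flag $[z^*]$ lies in the $B^+$-orbit of $[z_\nu]$ for a unique extremal weight $\nu$. Equivalently, $z^*$ lies in $D_\nu$ and has nonzero coefficient of $z_\nu$. We claim that

(a) $(\nu,\alpha_i)>0$.

Otherwise $D_\nu$ is $f_i$-stable. For small $\epsilon\ge0$, the flag $[y_i(-\epsilon)z^*]$ then stays in the $B^+$-orbit of $[z_\nu]$. It also stays in one $B^-$-orbit. By Theorem \ref{thm:one}(3), it stays in $\CB_{\ge0}$. Some coordinate of $y_i(-\epsilon)z^*$ is positive for small $\epsilon$, so this vector is nonnegative. This contradiction proves (a).

Let $\eta=\eta_{\omega_i}$, and let $K$ be the submodule given by Lemma \ref{lem:sub} for $z^*$. We have $h_k=gy_i(s)$ and $y_i(s)\eta=\eta+sf_i\eta$. Hence
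\[
z\otimes h_k\eta+s\,g(f_iz^*\otimes\eta)=g(1+sf_i)(z^*\otimes\eta)\in K.
\]
The first term on the left is nonnegative by Proposition \ref{prop:contract}. The second is nonnegative by Theorem \ref{thm:FH}. Since $K$ is based, both terms lie in $K$. Applying $g^{-1}$ gives $f_iz^*\otimes\eta\in K$, contrary to Lemma \ref{lem:sub}. \qed

\medskip
The mirror symmetry gives the following companion statement.

\begin{corollary}\label{cor:mirror}
Let $q\in\CB$ correspond to $[z]\in\mathbb P(M)$, and let $u\in U^+$. If $[u\xi_{-\mu}\otimes z]\in\mathbb P(\oL_\mu\otimes M)_{\ge0}$, then $u\in U^+_{\ge0}$ and $u^{-1}q\in\CB_{\ge0}$.
\end{corollary}

\section{Products of Flag Varieties}\label{sec:products}

\subsection{Moving into the big cell}\label{sec:perturb}
Let $[z]\in\CB^+_{\ge0}$ with $z\ge0$ in $\Lambda_\rho$. Since $\Lambda_\rho$ is simple, there are $j_1,\dots,j_r$ such that $e_{j_1}\cdots e_{j_r}z$ has nonzero coefficient of $\eta_\rho$. Let $g_\epsilon$ be any product of factors $x_i(\epsilon)$ and $y_i(\epsilon)$ that contains $x_{j_1}(\epsilon),\dots,x_{j_r}(\epsilon)$ as a subsequence. By Theorem \ref{thm:FH}, the coefficient of $\eta_\rho$ in $g_\epsilon z$ is positive for every $\epsilon>0$. So $g_\epsilon[z]$ lies in the big cell $U^-\cdot B^+$.

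The same argument applies to $\CB^-$. Concatenating words, we can move finitely many totally nonnegative flags of both signs into their big cells by one family $g_\epsilon\in G_{\ge0}$, with $g_\epsilon\to1$ as $\epsilon\to0$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
By Theorem \ref{thm:one}, we may assume $m+n\ge2$. Let $S$ be the set of tuples in $\CX^{m,n}$ such that every consecutive pair gives a nonnegative line in the corresponding product of two factors of $V$. By \eqref{eq:easy} and Lemma \ref{lem:factors},
\[
\CX^{m,n}_{\ge0}\subseteq\CX^{m,n}\cap\mathbb P(V)_{\ge0}\subseteq S.
\]
It suffices to prove $S\subseteq\CX^{m,n}_{\ge0}$. The last assertion of the theorem then follows by applying the first one to pairs.

Let $(p_1,\dots,p_m,q_1,\dots,q_n)\in S$. Each entry is totally nonnegative by Lemma \ref{lem:factors}. The set $S$ is $G_{\ge0}$-stable and $\CX^{m,n}_{\ge0}$ is closed. So by \S\ref{sec:perturb} we may assume that
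\[
p_j=u_jB^-,\quad u_j\in U^+_{\ge0},\qquad q_j=h_jB^+,\quad h_j\in U^-_{\ge0}.
\]
Put $u_0=1$. Apply Theorem \ref{thm:pair} to the pairs $(q_j,q_{j+1})$, and Corollary \ref{cor:mirror} to the pairs $(p_{j-1},p_j)$. Together with Theorem \ref{thm:one}(2), this gives
\[
h_{j+1}^{-1}h_j\in U^-_{\ge0},\qquad u'_j:=u_{j-1}^{-1}u_j\in U^+_{\ge0}.
\]
If $m=0$ or $n=0$, the tuple is totally nonnegative by Definition \ref{def:tnn}. If $m,n>0$, the same definition reduces us to showing that

(a) $h_1^{-1}(p_1,\dots,p_m)\in\CX^{m,0}_{\ge0}$.

Corollary \ref{cor:mirror}, applied to $(p_m,q_1)$, shows that $q'=u_m^{-1}q_1$ lies in $\CB^+_{\ge0}$. By \S\ref{sec:perturb}, there is a family $g_\epsilon\to1$ such that $g_\epsilon q'=k_mB^+$ with $k_m\in U^-_{\ge0}$ depending on $\epsilon>0$. Using $G_{\ge0}=U^-_{\ge0}T_{>0}U^+_{\ge0}$, define $k_{j-1}\in U^-_{\ge0}$ and $c_j\in T_{>0}U^+_{\ge0}$ by
\[
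u'_jk_j=k_{j-1}c_j,\qquad j=m,\dots,1.
\]
Then $u_jk_j=k_0c_1\cdots c_j$ for every $j$. Consequently
\[
k_0^{-1}(p_1,\dots,p_m)=(c_1B^-,c_1c_2B^-,\dots,c_1\cdots c_mB^-)\in\CX^{m,0}_{\ge0}.
\]
Moreover, $k_0B^+=u_mg_\epsilon q'$. As $\epsilon\to0$, this tends to $q_1=h_1B^+$ inside a fixed Schubert variety. The map $U^-\to U^-\cdot B^+$ is an isomorphism of ind-varieties, so $k_0\to h_1$. Passing to the limit proves (a). \qed

\section{Applications}\label{sec:app}

\subsection{The totally nonnegative monoid}

\begin{corollary}
Let $\lambda,\mu$ be regular dominant weights and let $g\in G$. Then $g\in G_{\ge0}T$ if and only if $[g(\xi_{-\lambda}\otimes\eta_\mu)]\in\mathbb P(\oL_\lambda\otimes\Lambda_\mu)_{\ge0}$.
\end{corollary}

\begin{proof}
By \cite[\S5.6]{HX26}, the preimage of $\CX^{1,1}_{\ge0}$ under the embedding $G/T\to\CX^{1,1}$, $gT\mapsto(gB^-,gB^+)$, is $G_{\ge0}T/T$. Now apply Theorem \ref{thm:main}.
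\end{proof}

\subsection{Symmetrizable types}\label{sec:fold}
Let $G$ be any symmetrizable Kac--Moody group of simply connected type. Definition \ref{def:tnn} makes sense for $G$. As in \cite{BH21}, realize $G$ as the fixed point group of an admissible diagram automorphism of a group $\dot G$ with symmetric Cartan matrix. Each $x_i(a)$ is the product of the $x_j(a)$ of $\dot G$ over an orbit of nodes, and likewise for $y_i(a)$. By \cite{BH21}, we have $U^\pm_{\ge0}=U^\pm\cap\dot U^\pm_{\ge0}$ and $\CB^\pm_{\ge0}=\CB^\pm\cap\dot\CB^\pm_{\ge0}$.

\begin{corollary}
Let $\dot V$ be a tensor product \eqref{eq:V} for $\dot G$, with any regular dominant weights. Then $\CX^{m,n}_{\ge0}=\CX^{m,n}\cap\mathbb P(\dot V)_{\ge0}$.
\end{corollary}

\begin{proof}
One inclusion follows from $G_{\ge0}\subseteq\dot G_{\ge0}$ and \eqref{eq:easy}. For the other, we repeat \S\ref{sec:proof} inside $G$. The families $g_\epsilon$ can be chosen in $G_{\ge0}$, because every word in the generators of $\dot G$ is a subsequence of the expansion of a word in the generators of $G$. Apply Theorem \ref{thm:pair} and Corollary \ref{cor:mirror} in $\dot G$. Their conclusions descend to $G$ by the two equalities above. The rest of \S\ref{sec:proof} uses only Definition \ref{def:tnn} and the decomposition $G_{\ge0}=U^-_{\ge0}T_{>0}U^+_{\ge0}$, which are available for $G$.
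\end{proof}

\subsection{Singular weights}
For singular weights, flag varieties are replaced by partial flag varieties, and the analogue of Theorem \ref{thm:main} can fail even for one factor. Related failures for Pl\"ucker coordinates are studied in \cite{BK23,BBEG24}.

\begin{example}
In type $D_4$, the canonical basis of $\Lambda_{\omega_1}$ is
\[
b_1=\eta_{\omega_1},\quad b_2=f_1b_1,\quad b_3=f_2b_2,\quad b_4=f_3b_3,
\]
\[
b_5=f_4b_3,\quad b_6=f_4b_4,\quad b_7=f_2b_6,\quad b_8=f_1b_7.
\]
In the dual coordinates, the orbit of $[b_1]$ is the quadric $c_1c_8-c_2c_7+c_3c_6-c_4c_5=0$. Its totally nonnegative part is the closure of the set of points
\[
[y_1(a_1)y_2(a_2)y_3(a_3)y_4(a_4)y_2(a_5)y_1(a_6)b_1],\qquad a_k>0.
\]
At these points $c_2c_7-c_1c_8=a_2a_3a_4a_5a_6^2>0$. The point $[b_1+b_4+b_5+b_8]$ lies on the quadric and has nonnegative coordinates, but there $c_2c_7-c_1c_8=-1$. So it is not totally nonnegative.
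\end{example}

\end{document}
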